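# Strongly nonfinitely based semigroups: groupoid varieties, the least order, and inverse semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev, Sapir and Volkov proved that every finite semigroup whose variety contains the 42-element monoid $IC_4$ is nonfinitely based. We prove the same for every finite groupoid, answering their question, and give a sharp quantitative form. We also show that the least order of a strongly, but not inherently, nonfinitely based semigroup is exactly seven. Finally, we prove that the Brandt monoid is strongly nonfinitely based as an inverse semigroup. This completes the solution of the finite basis problem for finite inverse semigroups.

## 1. Introduction

A finite semigroup is *inherently nonfinitely based* (INFB) if it lies in no finitely based locally finite variety. It is *strongly nonfinitely based* (SNFB) if it lies in no finitely based variety generated by a finite semigroup. A *groupoid* is a set with an arbitrary binary operation.

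A variable is *linear* in a word if it occurs exactly once, and *repeated* if it occurs more often. A word is *sparse* if a linear variable stands between any two occurrences of the same variable. A word $u$ is an *isoterm* for $S$ if $S$ satisfies no identity $u\approx v$ with $v\ne u$.

The Brandt semigroup $B_2$ consists of $0$ and the four $2\times2$ matrix units $E_{ij}$. Adjoining an identity gives $B_2^1$. The monoid $IC_4$ consists of all extensive, order preserving partial injections of the chain $1<2<3<4$.

### Previous results

Every sparse word is an isoterm for $IC_4$ [SV, Lemma 3.4]. From this, Gusev, O. Sapir and Volkov [GSV] deduced that $IC_4$ is SNFB, although it is not INFB. They announced a 9-element example due to Gusev. Hu, Luo and Volkov [HLV] gave an explicit 10-element SNFB monoid, again by showing that all sparse words are isoterms.

These results concern varieties generated by finite *semigroups*. Remark 10 of [GSV] asks whether a semigroup that is not INFB can be strongly nonfinitely based relative to all finite groupoids.

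In the signature $(\cdot,{}^{-1})$, Kleiman proved that $B_2^1$ is nonfinitely based, and that a finite inverse semigroup whose variety omits $B_2^1$ is finitely based [K1, K2]. Kaďourek [Ka] proved the converse when all subgroups are solvable. To my knowledge the general case has remained open. It cannot be settled by the inherent property, since no finite inverse semigroup has that property in this signature [S2].

### New results

Let $f_{\mathbf W}(N)$ be the size, possibly infinite, of the $N$-generated free algebra of a variety $\mathbf W$. Say that $\mathbf W$ *grows fast* if, for some $c>0$,
$$f_{\mathbf W}(N)\ge 2^{N^{cN}}\quad\text{for all large }N.$$
If $\mathbf W\subseteq\operatorname{var}A$ with $A$ finite, counting term functions gives $f_{\mathbf W}(N)\le |A|^{|A|^N}$. Hence **a variety that grows fast is contained in no variety generated by a finite algebra.**

**Theorem A.** *Let $S$ be a semigroup for which every sparse word is an isoterm. Then every finitely based variety of groupoids containing $S$ grows fast. In particular, every finite groupoid whose variety contains $IC_4$ is nonfinitely based.*

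*The bound is sharp up to the constant $c$: the monoid $IC_4$ lies in a finitely based variety $\mathbf U$ with $f_{\mathbf U}(N)\le 2^{N^{O(N)}}$.*

This answers the question of [GSV], and it also applies to the monoid of [HLV].

Next, let $M=\{1,a,0\}$ be the monoid with $a^2=0$. Consider the semigroup of $4\times4$ matrices
$$Q=\{0,\ E_{11},\ E_{12},\ E_{21},\ E_{22},\ E_{33}+E_{44},\ E_{34}\}.$$
It contains $B_2$ and $M$, and it embeds in $B_2\times M$.

**Theorem B.**

1. *Every finite semigroup whose variety contains $B_2$ and $M$ is nonfinitely based.*
2. *The 7-element semigroup $Q$ is SNFB but not INFB.*
3. *Every SNFB semigroup with at most six elements is INFB.*

**Theorem C.** *Every finitely based variety of signature $(\cdot,{}^{-1})$ containing the inverse semigroup $B_2^1$ grows fast. Consequently, a finite inverse semigroup is finitely based in this signature if and only if its variety omits $B_2^1$.*

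The "if" direction is Kleiman's theorem. Theorem B concerns semigroup varieties only; I do not know whether it extends to groupoids.

## 2. Proof of Theorem A

Call a word $a_1\cdots a_L$ *$(\ell,m)$-scattered* if:

- **(S1)** $a_i=a_j$ and $i<j$ imply $j-i>m\ell$;
- **(S2)** the factors $a_{i+1}\cdots a_{i+\ell}$, for $0\le i\le L-\ell$, are pairwise distinct.

These conditions are modelled on (P1) and (P2) of [GSV], which correspond to $\ell=2$. The new point is to take $\ell$ proportional to the size of the alphabet, and then to count words instead of constructing identities.

**Lemma 1.** *Fix $m\ge1$. For all large $N$ there are $\ell,L\ge1$ such that at least $2^{N^{N/(5m)}}$ words of length $L$ over $N$ letters are $(\ell,m)$-scattered.*

*Proof.* Put $\ell=\lfloor N/(2m)\rfloor$ and $L=\lfloor (N/2)^{\ell/2}\rfloor$. Choose $a_1,\dots,a_L$ successively. Each letter is chosen uniformly among those different from the preceding $m\ell$ letters, or from all preceding letters if there are fewer. Then (S1) holds, and there are at least $N/2$ choices at every step.

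Fix $i<j$. Conditionally on all earlier letters, the event $a_{j+r}=a_{i+r}$ has probability at most $2/N$. So two given factors of length $\ell$, overlapping or not, coincide with probability at most $(2/N)^\ell$. Thus (S2) fails with probability at most
$$\tfrac12L^2(2/N)^\ell\le\tfrac12 .$$

Each word has probability at most $(2/N)^L$. For $N\ge8$ there are therefore at least $\frac12(N/2)^L\ge2^L$ scattered words. Finally, $L\ge N^{N/(5m)}$ for large $N$. ∎

**Lemma 2.** *Let $s$ be a word in at most $n$ variables, and let $\varphi$ substitute nonempty words for variables. If $\varphi(s)$ is a factor of an $(\ell,n)$-scattered word, then $s$ is sparse.*

*Proof.* By (S2), $|\varphi(y)|<\ell$ for every repeated variable $y$ of $s$. If $s$ is not sparse, it has a factor $xrx$, with $x$ a variable and $r$ possibly empty, all of whose variables are repeated in $s$. Take a shortest such factor. Then no variable occurs twice in $xr$, so $|\varphi(xr)|<n\ell$. The first letters of the two copies of $\varphi(x)$ violate (S1). ∎

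**The lower bound.** Let $\mathbf W\ni S$ be defined by groupoid identities in at most $n$ variables. Erasing brackets gives a set $\Sigma$ of identities of $S$, and every semigroup satisfying $\Sigma$ lies in $\mathbf W$.

Suppose an identity $s\approx t$ of $\Sigma$, read in either direction, is applied to an $(\ell,n)$-scattered word. By Lemma 2, $s$ is sparse, so $t=s$ and the word does not change. Distinct scattered words are therefore distinct in the relatively free semigroup defined by $\Sigma$. By Lemma 1, $\mathbf W$ grows fast.

**The upper bound.** Put $p=xyxzx$. We claim that $IC_4$ satisfies
$$ps\cdot xy\,x\,zx\cdot tp\ \approx\ ps\cdot xy\,zx\cdot tp. \tag{1}$$
Fix values of the variables $x,y,z,s,t$ and a point $i$ at which one side is defined. Let $j$ be the image of $i$ under $psxy$. If $x$ fixes $j$, the two sides agree at $i$.

Suppose that $x$ does not fix $j$. Follow the nondecreasing trajectory of $i$ along a side that is defined. It moves within each of the following four disjoint factors.

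- *The displayed $xy$.* Otherwise $x$ fixes $j$.
- *The displayed $zx$.* Otherwise $x$ fixes $j$ or $jx$, and hence fixes $j$ by injectivity.
- *The prefix $ps$.* Otherwise $x,y,z$ fix $i$, and $j=i$.
- *The suffix $tp$.* Otherwise $x,y,z$ fix the point reached just before this suffix. By injectivity, that point is $j$.

Four moves are impossible in a 4-element chain. This proves (1).

Since $IC_4$ is a monoid, it also satisfies the identities obtained from (1) by deleting any of $y,z,s,t$. Let $\mathbf U$ be the semigroup variety defined by all these identities.

Put $\Lambda=(2N+1)(2N^{2N+1}+1)$. A word over $N$ letters of length at least $\Lambda$ has three disjoint equal factors of length $2N+1$. Such a factor contains some letter three times, so one of our identities shortens the word. Thus $f_{\mathbf U}(N)\le(N+1)^\Lambda=2^{N^{O(N)}}$. This proves Theorem A. ∎

## 3. Proof of Theorem B(1) and B(2)

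The *local monoids* of a semigroup $S$ are the monoids $eSe$ with $e^2=e$. Write $a\le_J b$ if $a\in S^1bS^1$. The class $\mathbf{DS}$ consists of the finite semigroups in which every $J$-class containing an idempotent is a subsemigroup.

Suppose, for a contradiction, that $S$ is finite and finitely based, with $B_2,M\in\operatorname{var}S$. If some local monoid of $S$ is outside $\mathbf{DS}$, then $B_2^1\in\operatorname{var}S$ [GSV, Corollary 5]. This is impossible because $B_2^1$ is INFB [S1]. So **all local monoids of $S$ lie in $\mathbf{DS}$.**

### 3.1. Steps and paths

Choose $n\ge3$ such that each identity in a finite basis of $S$ has at most $n-2$ variables. The left and right contexts of a rewriting can be absorbed into two new variables. Hence the two sides of any identity of $S$ are joined by a chain of *steps*
$$\varphi(s)\longrightarrow\varphi(t),$$
where $s\approx t$ is an identity of $S$ in at most $n$ variables and $\varphi$ substitutes nonempty words.

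A *path* in a digraph means a directed walk, with repetitions allowed. We regard edges as variables and paths as words. Every step has the following two properties.

- **(F1)** The words $s,t$ have the same linear variables and the same repeated variables.
- **(F2)** If $\varphi(s)$ is a path, then $\varphi(t)$ is a path with the same ends.

For (F1), substitute $a\in M$ for one variable and $1$ for the others.

For (F2), colour the vertices by an arbitrary map $\chi$ into $\{1,2\}$, and substitute $E_{\chi(v)\chi(v')}$ for each edge $v\to v'$. The value of $\varphi(s)$ is the matrix unit given by the colours of its ends. If $\varphi(t)$ had two nonmatching consecutive edges, or a different end, a suitable colouring would give it a different value.

Put $\omega=|S|!$, so that $x^\omega$ is always idempotent in $S$. For a loopless digraph $\Gamma$, form $\Gamma^\circ$ by adding a loop $z_v$ at each vertex $v$. Let $\pi$ denote deletion of these loops from a path.

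For a nonempty path $u$ of $\Gamma$, obtain $\hat u$ by replacing each edge $x:v\to v'$ with $z_v^\omega xz_{v'}^\omega$. Given an evaluation of the variables in $S$, write $[u]$ for the value of $\hat u$ and $e_v$ for the value of $z_v^\omega$. Then $[uu']=[u][u']$, and $[u]\in e_vSe_{v'}$ if $u$ runs from $v$ to $v'$.

In each of the two cases below, we find an identity of $S$ whose sides are not joined by steps.

### 3.2. Some local monoid is noncommutative

**Lemma 3.** *Let $e,f\in S$ be idempotents, and let $a=ae$ and $b=eb$. If $f\le_J a$ and $f\le_J b$, then $f\le_J ab$.*

*Proof.* Write $f=\alpha a\beta=\gamma b\delta$, and put
$$g=e\beta f\alpha a,\qquad g'=b\delta f\gamma e.$$
These are idempotents of $eSe$. Both are $J$-equivalent to $f$, because $f=\alpha ag\beta=\gamma g'b\delta$. They are therefore $J$-equivalent to each other in $S$, and hence in $eSe$. Since $eSe\in\mathbf{DS}$, their product lies in the same $J$-class. Thus $f\le_J gg'\le_J ab$. ∎

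**The path.** Put $K=|S|+1$ and $d=2K$. The free group of rank $d$ is residually finite. So it has a finite quotient in which no nonempty reduced word of length at most $n$ is trivial. Let $\Gamma$ be the Cayley digraph of this quotient, with the generators labelled by $\mathbb Z_d$. It is connected and loopless. Ignoring orientation, any set of at most $n$ edges forms a forest.

For $0\le j<K$, define a digraph $\Delta_j$ whose vertices are the edges of $\Gamma$. It has an arc $x\to y$ when $xy$ is a path and
$$\operatorname{label}(y)-\operatorname{label}(x)\in\{2j,2j+1\}.$$
All in-degrees and out-degrees in $\Delta_j$ equal 2. At each vertex of $\Gamma$, the arcs from its incoming edges to its outgoing edges form a single undirected $2d$-cycle. Hence $\Delta_j$ is weakly connected and has an Euler circuit.

Start all these circuits at the same edge $x_0$ of $\Gamma$. The $j$th circuit spells a word $u_jx_0$, where $u_j$ is a closed path containing every edge of $\Gamma$. The digraphs $\Delta_j$ have disjoint arc sets. Therefore no factor of length 2 occurs twice in
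$$u=u_0u_1\cdots u_{K-1}.$$

**The identity.** We claim that $S$ satisfies $\hat u\approx\hat u^{\omega+1}$. Fix an evaluation. Since $K>|S|$, we have $[u_0\cdots u_i]=[u_0\cdots u_j]$ for some $i<j$. The idempotent $f=[u_{i+1}\cdots u_j]^\omega$ then satisfies $[u]\le_J f$.

Also $f\le_J[x]$ for every edge $x$. By Lemma 3 and induction, $f\le_J[q]$ for every nonempty path $q$. In particular $[u]\le_J[u]^2$. In a finite semigroup this means that $[u]$ lies in a subgroup, which proves the claim.

**The invariant.** We show that steps preserve the set of paths $w$ in $\Gamma^\circ$ with $\pi(w)=u$. Let $w=\varphi(s)$ be such a path, and consider a step to $\varphi(t)$.

The linear variables occur in the same order in $s$ and $t$. To see this, substitute noncommuting elements of a local monoid for two of them, and its identity element for all other variables. Hence
$$s=s_0y_1s_1\cdots y_ks_k,\qquad t=t_0y_1t_1\cdots y_kt_k,$$
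where the $y_i$ are the linear variables and the words $s_i,t_i$ may be empty.

For each repeated variable $x$, the word $\pi\varphi(x)$ has length at most one, since $u$ has no repeated factor of length 2. So all the paths $\pi\varphi(s_i)$ and $\pi\varphi(t_i)$ use edges from one set of size at most $n$, and that set is a forest.

By (F2), $\pi\varphi(s_i)$ and $\pi\varphi(t_i)$ have the same ends. A directed path in an oriented forest is determined by its ends. Hence $\pi\varphi(t)=u$.

The preserved set contains $\hat u$ but not $\hat u^{\omega+1}$, a contradiction.

### 3.3. All local monoids are commutative

The exchange trick and the alternating cycle below are inspired by work on locally commutative categories [TW, AA].

**Lemma 4.** *Let $e,f\in S$ be idempotents and $R>|S|$. If $\alpha_1,\dots,\alpha_R\in eSf$ and $\beta_1,\dots,\beta_R\in fSe$, then $\prod_j\alpha_j\beta_j$ is unchanged by any permutation of the $\alpha_j$ or of the $\beta_j$.*

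*Proof.* The factors commute in $eSe$, so it suffices to permute the $\beta_j$. Commutativity of $fSf$ gives
$$\alpha_1(\beta_1\alpha_2)(\beta_2\alpha_3)\beta_3=(\alpha_1\beta_2)(\alpha_3\beta_1)(\alpha_2\beta_3).$$
So the $\beta$'s in any three factors can be permuted cyclically, and the product depends only on the parity of the permutation. Two of the $\beta_j$ are equal, so it does not depend on the parity either. ∎

**The paths.** Put $R=3\omega|S|$. Let $\Gamma$ have vertices $o,p_i,q_i$ for $i\in\mathbb Z_n$, and edges
$$x_i:p_i\to q_i,\qquad y_i:p_i\to q_{i+1},\qquad a_{ij}:o\to p_i,\qquad b_{ij}:q_i\to o,$$
where $1\le j\le R$. Define closed paths
$$u_k=\prod_{i=0}^{n-1}\Bigl(\prod_{j=1}^{k}a_{ij}x_ib_{ij}\prod_{j=k+1}^{R}a_{ij}y_ib_{i+1,j}\Bigr).$$
Each $a_{ij}$ and each $b_{ij}$ occurs exactly once in $u_k$.

**The identity.** We claim that $S$ satisfies $\hat u_\omega\approx\hat u_{2\omega}$. Fix an evaluation. The values of the displayed triangles commute, since they lie in $e_oSe_o$.

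Apply Lemma 4 to the $R$ triangles through $p_i$, or to the $R$ triangles through $q_i$. It shows that every $[u_k]$ is unchanged when we permute the values of $a_{i1},\dots,a_{iR}$, or those of $b_{i1},\dots,b_{iR}$. By the pigeonhole principle, we may therefore assume that, for each $i$, the values of $a_{ij}$ and $b_{ij}$ do not depend on $j$ for $j\le3\omega$.

Put $X_i=[a_{i1}x_ib_{i1}]$ and $Y_i=[a_{i1}y_ib_{i+1,1}]$. Let $Z$ be the product of the values of the triangles with $j>3\omega$. Then
$$[u_\omega]=Z\prod_iX_i^{\omega}Y_i^{2\omega}=Z\prod_iX_i^{2\omega}Y_i^{\omega}=[u_{2\omega}].$$

**The invariant.** We show that steps preserve the set of closed paths of $\Gamma^\circ$ that use each edge of $\Gamma$ exactly as often as $u_\omega$ does. Let $\varphi(s)$ be such a path. For each edge of $\Gamma$, let $\delta$ be its number of occurrences in $\varphi(t)$ minus its number in $\varphi(s)$.

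If $x$ is repeated in $s$, then the path $\pi\varphi(x)$ contains no $a_{ij}$ or $b_{ij}$, so it has at most one edge. By (F1), $\delta$ is supported on at most $n$ of the $2n$ edges $x_i,y_i$.

By (F2), $\varphi(t)$ is a closed path. Comparing arrivals and departures at $p_i$ and $q_{i+1}$ gives
$$\delta(x_i)+\delta(y_i)=0,\qquad \delta(y_i)+\delta(x_{i+1})=0.$$
So these $2n$ numbers have the same absolute value, and it must be zero.

The preserved set contains $\hat u_\omega$ but not $\hat u_{2\omega}$. This contradiction proves Theorem B(1). ∎

### 3.4. The semigroup $Q$

By part (1), $Q$ is SNFB. Both $B_2$ and $M$, and hence $Q$, satisfy
$$x^2\approx x^3,\qquad xyxzx\approx xzxyx,\qquad x^2zx\approx xzx^2 .$$

These identities define a locally finite variety, by induction on the number of generators. Indeed, write a word containing the generator $x$ as
$$v_0(xv_1)\cdots(xv_k)xv_{k+1},$$
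where the $v_i$ omit $x$ and may be empty. By induction, the $v_i$ can be taken from a fixed finite list. The identities let us permute the bracketed factors and then keep at most two copies of each.

Thus $Q$ is not INFB, which proves Theorem B(2). ∎

## 4. Proof of Theorem B(3)

Up to isomorphism, there are exactly four nonfinitely based semigroups of order at most six [LZ]: $B_2^1$, $A_2^1$, $L_3$ and $A_2^g$. Here:

- $A_2$ is the Rees matrix semigroup with zero over the trivial group with sandwich matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$;
- $A_2^g=A_2\cup\{g\}$, where $g^2=0$ and $gx=xg=g$ for $x\in A_2$;
- $L_3=\langle a,b\mid a^2=a,\ b^2=b,\ aba=0\rangle$.

The monoids $B_2^1$ and $A_2^1$ are INFB [S1]. It remains to place each of $L_3$ and $A_2^g$ in the variety of a finitely based finite semigroup.

**The semigroup $L_3$.** Let $C_4$ be the monoid of all extensive, order preserving total maps of a 4-element chain. It is finitely based, and it satisfies $u\approx v$ exactly when $u,v$ have the same subsequences of length at most 3 [V]. (The finite basis is due to Blanchet-Sadri.)

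A word in $a,b$ equals $0$ in $L_3$ exactly when it has the subsequence $aba$. Otherwise it equals the longest of $a,b,ab,ba,bab$ that is a subsequence of it. So its value is determined by its subsequences of length at most 3. Since the identities of $C_4$ are closed under substitution, $L_3\in\operatorname{var}C_4$.

For $A_2^g$ we need a lemma on path congruences of the kind studied in [TW]. We prove it for completeness.

**Lemma 5.** *Let $\sim$ be a congruence on the paths of a digraph such that $cd\sim dc$ and $c^3\sim c$ for closed paths $c,d$ at the same vertex. Suppose that paths $u,v$ have the same ends, the same set of edges, and the same parity of occurrences of each edge. Then $u\sim v$.*

*Proof.* We may assume that $u$ is nonempty and that the digraph consists of the edges of $u$.

*Closed paths.* Suppose that $u,v$ are closed at $o$. For each vertex $y$, choose a factorization $u=\alpha_y\beta_y$ at $y$, with $\alpha_o$ empty. For a path $p:o\to y$ and an edge $x:y\to y'$, put
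$$F(p)=p\beta_yu,\qquad \theta_x=\alpha_yx\beta_{y'}u.$$
Interchanging two closed paths at $y$ gives
$$F(p)\theta_x=p(\beta_yu\alpha_y)(x\beta_{y'}\alpha_y)\beta_y\sim px\beta_{y'}u^3\sim F(px).$$
Thus $F(x_1\cdots x_k)\sim u^2\theta_{x_1}\cdots\theta_{x_k}$. The class of the right side depends only on the set of edges and their parities. Hence
$$u\sim u^3=F(u)\sim F(v)=vu^2.$$
By symmetry $v\sim uv^2$. Therefore $v\sim vu^2v^2\sim vu^2\sim u$.

*Strongly connected digraphs.* Let $u,v$ run from $o$ to $o'$. If $c_1c_2$ is closed and $p$ has the same ends as $c_1$, then
$$(c_1c_2)^2p=c_1(c_2c_1)(c_2p)\sim(c_1c_2)(pc_2)c_1\sim p(c_2c_1)^2. \tag{2}$$

We claim that $u\sim uq$ for some closed path $q$ at $o'$ that visits $o$. Consider all closed paths $q$ with $u\sim uq$, including the empty path. Choose one that visits a vertex $y$ whose first occurrence in $u$ is as early as possible.

Suppose that $y\ne o$. By strong connectivity, some vertex occurs in $u$ both before and after the first occurrence of $y$. So $u=u_1c_1c_2u_2$, where $c_1c_2$ is closed, $c_1$ is nonempty, and $u_1c_1$ ends at the first occurrence of $y$. Factor $q=q_1q_2$ at $y$. By (2),
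$$u\sim u_1(c_1c_2)^2(c_1c_2u_2q_1)q_2\sim u\,q_1(c_2c_1)^2q_2.$$
The new closed path visits the initial vertex of $c_1$, contradicting the choice of $y$. This proves the claim.

Write $q=rq'$ with $r:o'\to o$. The closed case gives $ur\sim vr$, so $u\sim vq$. Symmetrically, there is a closed path $\tilde q$ at $o'$ with $v\sim v\tilde q\sim u\tilde q$. Then
$$u\sim vq\sim v\tilde qq\sim vq\tilde q\sim u\tilde q\sim v.$$

*The general case.* The strong components of the digraph of $u$ form a chain. Consecutive components are joined by a single edge, and there are no other edges between components. Both $u$ and $v$ traverse this chain. Apply the previous case within each component. ∎

**The semigroup $A_2^g$.** Let $D$ be the Rees matrix semigroup without zero over the additive group $\mathbb Z_2$ with sandwich matrix $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. Put $T=A_2\times D$. The map $x\mapsto(x,0)$, $g\mapsto(0,1)$ embeds $A_2^g$ in $A_2\times\mathbb Z_2$, and hence in $T$. We show that $T$ has the basis
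$$xyxzx\approx xzxyx,\qquad x^2zx\approx xzx^2,\qquad xyx\approx(xy)^3x,\qquad x^2\approx x^4. \tag{3}$$

In a Rees matrix semigroup, $xyx$ (with $y$ possibly empty) is either zero or differs from $x$ only in its group coordinate. The groups here are abelian of exponent dividing 2, so (3) holds in $T$.

Conversely, let $u\approx v$ hold in $T$. Given variables $x,y$, possibly equal, assign right index 2 to $x$ alone and left index 2 to $y$ alone. Let all other indices be 1 and all group coordinates be trivial.

In $A_2$, a word then vanishes exactly when it has the factor $xy$. In $D$, its group coordinate counts these factors modulo 2, and its indices show whether it starts with $y$ or ends with $x$. Hence $u,v$ have the same first letter, the same last letter, and the same factors of length 2, with the same parities.

Now regard letters as vertices and factors of length 2 as edges. The identities (3) give the relations in Lemma 5. So $u\approx v$ follows from (3), and Theorem B is proved. ∎

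## 5. Proof of Theorem C

Partial maps act on the right and are regarded as sets of pairs. We view $B_2^1$ as acting on $\{1,2\}$. It consists of the identity and all maps with at most one pair.

The *positions* of a word $p$ are $0,\dots,|p|$, and its $i$th letter lies between positions $i-1$ and $i$. Fix an $(\ell,n+2)$-scattered word $w=a_1\cdots a_L$. Put $P=\{0,\dots,L\}$ and $w[i,j]=a_{i+1}\cdots a_j$. For a nonempty word $p$ and positions $\alpha,\beta$ of $p$, define a partial injection of $P$ by
$$[p;\alpha,\beta]=\{(k+\alpha,k+\beta):\ 0\le k\le L-|p|,\ \ w[k,k+|p|]=p\}.$$

These maps and the empty map form an inverse semigroup $T_w$, a variant of the tiling semigroups of Kellendonk and Lawson. Indeed, the inverse of $[p;\alpha,\beta]$ is $[p;\beta,\alpha]$. To multiply $[p;\alpha,\beta]$ by $[q;\gamma,\delta]$, align position $\beta$ of $p$ with position $\gamma$ of $q$. If the words disagree on their overlap, the product is empty. Otherwise it is the map given by their superposition, marked at the images of $\alpha$ and $\delta$.

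**Proposition 6.** *$T_w$ satisfies every identity of $(B_2^1,\cdot,{}^{-1})$ in at most $n$ variables.*

*Proof.* Fix $g_1,\dots,g_n\in T_w$. Call $g_i$ *short* if it contains at least two pairs, and in that case fix a representation $g_i=[p_i;\alpha_i,\beta_i]$. By (S2), $|p_i|<\ell$. By (S1), $p_i$ has no repeated letter, and distinct points of $\operatorname{dom}g_i$ are more than $(n+2)\ell$ apart.

**Components.** Form an undirected graph on $P$ by joining $r$ to $rg_i$ for each short $g_i$ and each $r\in\operatorname{dom}g_i$. Adjacent points differ by less than $\ell$.

A simple path with $n+1$ edges would have two edges coming from the same $g_i$. This would give two distinct points of $\operatorname{dom}g_i$ less than $(n+1)\ell$ apart, which is impossible. So each component $C$ satisfies $\max C-\min C\le n\ell$.

Let $w_C$ be the factor of $w$ on the positions $P\cap[\min C-\ell,\max C+\ell]$. Its length is at most $(n+2)\ell$, so it has no repeated letter.

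**Tests.** Let $a\ne b$ be symbols, not necessarily occurring in $w$. An *$(a,b)$-colouring* of a word assigns colour 1 or 2 to each position, subject to three rules:

- the letter $a$ leads from colour 1 to colour 2;
- the letter $b$ leads from colour 2 to colour 1;
- every other letter joins equal colours.

A word with no repeated letter has exactly one such colouring if it contains $a$ or $b$. Otherwise it has exactly the two constant colourings.

A *test* is a choice of $(a,b)$ together with an $(a,b)$-colouring of each $w_C$. It defines $\chi:P\to\{1,2\}$, by giving each point of $C$ its colour in $w_C$. It also defines
$$h_i=\begin{cases}\{(\rho(\alpha_i),\rho(\beta_i)):\rho\text{ is an }(a,b)\text{-colouring of }p_i\}&\text{if }g_i\text{ is short},\\ \{(\chi(r),\chi(r')):(r,r')\in g_i\}&\text{otherwise}.\end{cases}$$
Each $h_i$ is the identity or has at most one pair, so $h_i\in B_2^1$. We need three properties.

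**(T0)** *In every test, $(r,r')\in g_i$ implies $(\chi(r),\chi(r'))\in h_i$.*

If $g_i$ is not short, this is the definition. If it is short, then $r,r'$ lie in one component $C$, and the relevant occurrence of $p_i$ lies within $w_C$. Restrict the colouring of $w_C$ to that occurrence.

**(T1)** *Any two points $r<r'$ have different colours in some test.*

If they lie in one component, take $a=a_{r+1}$ and a symbol $b$ not occurring in $w$. Otherwise take both symbols outside $w$, and give the two components different constant colourings.

**(T2)** *If $\varepsilon=\pm1$ and $r\notin\operatorname{dom}g_i^\varepsilon$, then $\chi(r)\notin\operatorname{dom}h_i^\varepsilon$ in some test.*

If $g_i$ is empty, any test works. If it has one pair, use (T1).

Now let $g_i$ be short. Its fixed representation gives $g_i^\varepsilon=[p;\alpha,\beta]$ with $p=p_i$. Write $p=p'p''$ with $|p'|=\alpha$. Since $r$ is outside the domain, either $p''$ is not a prefix of $w[r,L]$, or $p'$ is not a suffix of $w[0,r]$. The second case is the mirror image of the first, with the colours interchanged, so we treat the first.

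Let $q$ be the longest common prefix of $p''$ and $w[r,L]$. Let $a$ be the letter after $q$ in $p''$. Let $b$ be the letter after $q$ in $w[r,L]$, or a new symbol if $r+|q|=L$. Then $a\ne b$.

Let $C$ be the component of $r$. There is an $(a,b)$-colouring of $w_C$ giving position $r+|q|$ colour 2:

- If $r+|q|<L$, the next letter $b$ belongs to $w_C$, because $|q|+1<\ell$. It forces this colour.
- If $r+|q|=L$, then either $a$ occurs in $w_C$ and forces this colour, or we can take the constant colouring 2.

Use this colouring in a test. The unique $(a,b)$-colouring $\rho$ of $p$ gives position $\alpha+|q|$ colour 1. The colour before a factor $q$ determines the colour after it, so $\chi(r)\ne\rho(\alpha)$. Since $\operatorname{dom}h_i^\varepsilon=\{\rho(\alpha)\}$, this proves (T2).

**Transfer of identities.** Let $s\approx t$ be an identity of $B_2^1$ in $x_1,\dots,x_n$. Both $B_2^1$ and $T_w$ are inverse semigroups, so we may take $s,t$ to be words in the $x_i^{\pm1}$. Write $g=(g_1,\dots,g_n)$ and $h=(h_1,\dots,h_n)$.

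Suppose that $(r,r')\in s(g)$. By (T0), in every test,
$$(\chi(r),\chi(r'))\in s(h)=t(h). \tag{4}$$

If $t(g)$ is undefined at $r$, the trajectory of $r$ along $t$ reaches a point $r''$ at which the next map $g_i^{\pm1}$ is undefined. Apply (T2) to $r''$. In the resulting test, (T0) shows that the trajectory of $\chi(r)$ along $t$ reaches $\chi(r'')$, where it stops. This contradicts (4).

So $r\,t(g)$ is defined. By (T0) and (4), it has the same colour as $r'$ in every test. By (T1), it equals $r'$. Thus $s(g)\subseteq t(g)$, and symmetry gives equality. ∎

To finish the proof of Theorem C, let $\mathbf W\ni B_2^1$ be defined by identities in at most $n$ variables. By Proposition 6, $T_w\in\mathbf W$ for every $(\ell,n+2)$-scattered word $w$.

Under the evaluation $a\mapsto[a;0,1]$ in $T_w$, the word $w$ has value $\{(0,L)\}$, while every other word of length $L$ has empty value. So distinct scattered words of length $L$, bracketed from the left, are distinct in the free algebra of $\mathbf W$. By Lemma 1, $\mathbf W$ grows fast.

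In particular, no finite inverse semigroup whose variety contains $B_2^1$ is finitely based. Kleiman's theorem gives the converse. ∎

## References

[AA] J. Almeida, A. Azevedo, Globals of pseudovarieties of commutative semigroups: the finite basis problem, decidability and gaps, *Proc. Edinburgh Math. Soc.* 44 (2001), 27–47.

[GSV] S. V. Gusev, O. B. Sapir, M. V. Volkov, Strongly nonfinitely based monoids, *J. Comb. Algebra* 9 (2025), 129–144; arXiv:2301.12426.

[HLV] X. Hu, Y. Luo, M. V. Volkov, Laws for triangular matrices, arXiv:2608.28657 (2026).

[Ka] J. Kaďourek, On bases of identities of finite inverse semigroups with solvable subgroups, *Semigroup Forum* 67 (2003), 317–343.

[K1] E. I. Kleiman, On basis of identities of Brandt semigroups, *Semigroup Forum* 13 (1977), 209–218.

[K2] E. I. Kleiman, Bases of identities of varieties of inverse semigroups, *Siberian Math. J.* 20 (1979), 530–543.

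[LZ] E. W. H. Lee, W. T. Zhang, Finite basis problem for semigroups of order six, *LMS J. Comput. Math.* 18 (2015), 1–129.

[S1] M. V. Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, *Math. USSR-Izv.* 30 (1988), 295–314.

[S2] M. V. Sapir, Identities of finite inverse semigroups, *Internat. J. Algebra Comput.* 3 (1993), 115–124.

[SV] O. B. Sapir, M. V. Volkov, Catalan monoids inherently nonfinitely based relative to finite $\mathcal R$-trivial semigroups, *J. Algebra* 633 (2023), 138–171.

[TW] D. Thérien, A. Weiss, Graph congruences and wreath products, *J. Pure Appl. Algebra* 36 (1985), 205–215.

[V] M. V. Volkov, Reflexive relations, extensive transformations and piecewise testable languages of a given height, *Internat. J. Algebra Comput.* 14 (2004), 817–827.
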